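\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\mathcal T}
\newcommand{\Ss}{\mathcal S}
\newcommand{\F}{\mathbb F}

\title{No Finite Family Can Replace the Petersen Graph:\\ Cyclically 4-Edge-Connected Counterexamples for Every Target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Jaeger's Petersen Coloring Conjecture was disproved in 2026. Its best-known applications would survive if the Petersen graph could be replaced by a suitable finite list of graphs, even a list which only colors the cyclically $4$-edge-connected cubic graphs. In this paper, we show that there is no such list. For every finite family of bridgeless graphs, we construct a cyclically $4$-edge-connected cubic graph with no cycle-continuous map to any member of the family. The members need not be cubic and may have small edge-cuts. It follows that infinitely many weak snarks are colored by no smaller weak snark. We also show that, for every target, there are arbitrarily large cyclically $4$-edge-connected cubic graphs on which every edge map fails at a positive proportion of the vertices. We conclude with some open problems.
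\end{abstract}

\section{Introduction}

Let $G$ and $H$ be cubic graphs. An \emph{$H$-coloring} of $G$ is a map $E(G)\to E(H)$ which sends the three edges at each vertex of $G$ onto the three edges at some vertex of $H$. If there is one, we say that $H$ \emph{colors} $G$. A \emph{cycle} is a set of edges in which every vertex has even degree, and a map between the edge sets of two graphs is \emph{cycle-continuous} if the preimage of every cycle is a cycle~\cite{DNR}. Every $H$-coloring is cycle-continuous, but the second notion is more permissive and makes sense for any target graph. In 1988, Jaeger proposed that the Petersen graph $P$ is a universal target.

\begin{conjecture}[Petersen Coloring Conjecture~\cite{J88}]\label{PCC}
Every bridgeless cubic graph has a $P$-coloring.
\end{conjecture}

The appeal of Conjecture~\ref{PCC} was that covers by cycles pull back along cycle-continuous maps. It would therefore have reduced the Berge--Fulkerson Conjecture and the $5$-Cycle Double Cover Conjecture to the inspection of one graph. However, a counterexample of order $68$ was announced in July 2026, and Putman~\cite{P26} found counterexamples of order $112$. Goedgebeur, Jooken, M\'a\v cajov\'a, Mattiolo, Mazzuoccolo and Ulyanov~\cite{GJMMMU} then gave a computer-free proof for two graphs of order $52$, and constructed infinitely many cyclically $4$-edge-connected counterexamples.

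These results leave room for a repair, because the applications need much less than Conjecture~\ref{PCC}. A smallest counterexample to either of the two covering conjectures would be a \emph{weak snark}, that is, a cyclically $4$-edge-connected cubic graph with no $3$-edge-coloring. Moreover, finitely many targets would serve as well as one, provided that each has the required covers. The counterexamples of order $52$ do have them~\cite{GJMMMU}, so one could try to add these graphs, and perhaps some others, to the list.

\begin{question}\label{q:main}
Is there a finite family of bridgeless graphs such that every weak snark has a cycle-continuous map to one of its members?
\end{question}

The closest earlier result is due to Ma, Mattiolo, Steffen and Wolf~\cite{MMSW}. They proved that if Conjecture~\ref{PCC} is false, then no finite family of bridgeless cubic graphs colors \emph{all} bridgeless cubic graphs; see also~\cite{GJMMMU,P26}. This does not answer Question~\ref{q:main}, since the graphs witnessing it may have $2$- and $3$-edge-cuts. For the target $P$ such cuts are irrelevant, as the symmetries of $P$ allow colorings of the two sides to be matched up. For other targets this matching can fail, and so small cuts can be an obstruction by themselves. We show that the answer is negative even when this obstruction is not available.

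\begin{theorem}\label{thm:main}
For every finite family $\mathcal H$ of bridgeless graphs, there is a cyclically $4$-edge-connected cubic graph which has no cycle-continuous map to any member of $\mathcal H$.
\end{theorem}

The main step is to construct, for a given target, a $4$-pole through which no flow can pass. In Section~\ref{sec:templates}, we replace the target by a tree-like arrangement of weak snarks. In Section~\ref{sec:multipoles}, we study three $4$-poles whose colorings are rigid in every such arrangement. In Section~\ref{sec:construction}, we join them into a long chain. A nonzero flow through the chain would force either a long path in the tree, or a periodic pattern inside one weak snark, and the chain is designed to exclude both. Section~\ref{sec:further} contains consequences and open problems.

Two ideas come from earlier work. Graphs that are colored only by themselves were studied by Mkrtchyan~\cite{Mk} and are central in~\cite{MMSW}, and \v S\'amal~\cite{Sam} used trees of snarks to control cycle-continuous maps. Our first $4$-pole is the Petersen $4$-pole, whose $P$-colorings were described in~\cite{GJMMMU}.

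Theorem~\ref{thm:main} relies on the failure of Conjecture~\ref{PCC} and is not a new disproof of it. The construction uses a smallest counterexample, which is not known explicitly. In particular, we cannot guarantee that our graphs have girth $5$.

\section{Templates}\label{sec:templates}

Graphs are finite and may have parallel edges. A \emph{cubic multipole} is like a cubic graph, except that it may have \emph{dangling edges}, which have only one end. A \emph{$k$-pole} has $k$ dangling edges. For a set $X$ of vertices of a cubic graph or multipole $M$, we write $M[X]$ for the multipole consisting of $X$ and all edges with an end in $X$, and $d(X)$ for the number of dangling edges of $M[X]$. Colorings of multipoles are defined as for graphs.

A loopless cubic graph is \emph{cyclically $4$-edge-connected} if $d(X)\ge4$ whenever both $X$ and its complement have at least two vertices. In particular, weak snarks are simple and triangle-free. We use the following known facts.

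\begin{enumerate}[label=F\arabic*)]
\item The only weak snark with fewer than $18$ vertices is $P$, and every bridgeless cubic graph with at most $8$ vertices is $3$-edge-colorable (see~\cite{BGHM13}).
\item There is a bridgeless cubic graph with no $P$-coloring, and a smallest one is a weak snark (see~\cite{GJMMMU}).
\item If a vertex $s$ of a bridgeless graph has degree at least $4$, then some two edges $su$ and $sv$ can be replaced by an edge $uv$ so that the graph stays bridgeless~\cite{Fle}.
\end{enumerate}

\subsection{Small multipoles}

\begin{lemma}\label{lem:closure}
Let $M$ be a cubic multipole on $k$ vertices with $d(X)\ge2$ for every nonempty $X\subseteq V(M)$. If every bridgeless cubic graph with at most $k+1$ vertices has a $3$-edge-coloring (respectively, a $P$-coloring), then so does $M$.
\end{lemma}

\begin{proof}
Attach all dangling edges to a new vertex $s$. The resulting graph is bridgeless. Apply F3 until $s$ has degree $2$ or $3$, and suppress $s$ in the first case. We obtain a bridgeless cubic graph with at most $k+1$ vertices, and each of its colorings gives a coloring of $M$.
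\end{proof}

\begin{lemma}\label{lem:small}
Let $J$ be a weak snark, let $X\subseteq V(J)$ with $|X|\le7$, and let $\alpha,\beta$ be distinct edges of $J[X]$. Then $J[X]$ has a $3$-edge-coloring in which $\alpha$ and $\beta$ have different colors.
\end{lemma}

\begin{proof}
By F1 and Lemma~\ref{lem:closure}, $J[X]$ is $3$-edge-colorable. We may thus assume that $\alpha$ and $\beta$ have no common end in $X$, and we use induction on $|X|$.

Suppose that some $v\in X$ has at least two dangling edges. If $\alpha$ or $\beta$ is one of them, we can change its color by a swap with another dangling edge at $v$. Otherwise we apply the induction hypothesis to $X\setminus\{v\}$ and extend the coloring.

Now suppose that every vertex has at most one dangling edge. The number $d$ of dangling edges satisfies $d\ge4$ and $d\equiv|X|\pmod 2$, so $5d>3|X|$. Hence two vertices $v_1,v_2$ with dangling edges are adjacent, since otherwise $2d\le3(|X|-d)$. Put $f=v_1v_2$, let $d_i$ be the dangling edge at $v_i$, and let $g_i$ be the third edge at $v_i$. As $J$ is simple and triangle-free, $g_1$ and $g_2$ end at distinct vertices of $X'=X\setminus\{v_1,v_2\}$. Every $3$-edge-coloring of $J[X']$ extends to $J[X]$. Up to symmetry, there are three cases.
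\begin{itemize}
\item \textbf{Case 1:} $\alpha$ and $\beta$ are edges of $J[X']$. We apply the induction hypothesis.
\item \textbf{Case 2:} $\{\alpha,\beta\}=\{d_1,d_2\}$. By induction, we can color $J[X']$ so that $g_1$ and $g_2$ differ. Then $d_1$ and $d_2$ differ in the extension.
\item \textbf{Case 3:} $\alpha\in\{f,d_1,d_2\}$ and $\beta$ is an edge of $J[X']$. Join $g_1$ and $g_2$ into a single edge. The resulting multipole on $X'$ satisfies the hypothesis of Lemma~\ref{lem:closure}, so $J[X']$ has a $3$-edge-coloring in which $g_1$ and $g_2$ agree. This coloring has two extensions, and they give different colors to $\alpha$. One of them is as required.\qedhere
\end{itemize}
\end{proof}

\subsection{Points, lines and blocks}

A \emph{template} is a finite set of \emph{points}, together with a family of three-element subsets called \emph{lines}, which is obtained by the following rules.
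\begin{itemize}
\item A single line is a template.
\item A weak snark $J$ is a template. Its points are the edges of $J$, and each vertex of $J$ is regarded as the line formed by its three edges.
\item Two disjoint templates may be \emph{glued}, by identifying a line of one with a line of the other along any bijection.
\end{itemize}
The weak snarks used in the construction are the \emph{blocks} of the template. Thus the edges of a block are points, and its vertices are lines. Join each block to each of its vertices. This defines a tree on the set of all blocks and lines, which we call the \emph{tree} of the template. For a block $J$ and a line $\ell$, let $\pi_J(\ell)$ be the first line on the path from $J$ to $\ell$ in this tree. It is a vertex of $J$.

\begin{lemma}\label{lem:template}
Every template has the following properties.
\begin{enumerate}[label=\textup{T\arabic*)}]
\item The points can be identified with distinct nonzero vectors in a vector space over $\F_2$, so that three points sum to zero if and only if they form a line.
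\item The lines and blocks containing a given point form a subtree. In particular, if a line $\ell$ contains an edge $p$ of a block $J$, then $\pi_J(\ell)$ is an end of $p$.
\item If lines $\ell,\ell'$ share a point $p$ and $\pi_J(\ell)\ne\pi_J(\ell')$, then $p$ is the edge of $J$ joining $\pi_J(\ell)$ and $\pi_J(\ell')$.
\item A line containing two edges of a block $J$ is a vertex of $J$. If two distinct blocks share two points, then these points lie on a line.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove T1 by induction. It is clear for a single line. For a weak snark $J$, take the quotient of $\F_2^{E(J)}$ by the cut space. This works because the only nonempty edge-cuts of size at most $3$ are the trivial ones.

Suppose that $\T_1$ and $\T_2$, with vector spaces $A_1$ and $A_2$, are glued along a line $z$. Form the sum of $A_1$ and $A_2$ in which the two copies of $z$ are identified. Then $A_1\cap A_2=z\cup\{0\}$. Hence the points stay distinct, and every point lying in $A_i$ belongs to $\T_i$. If three points sum to zero, then two of them belong to the same $\T_i$. So does the third, and they form a line of $\T_i$.

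Property T2 holds for a single line or block and is preserved by gluing. In T3, the path from $\ell$ to $\ell'$ passes through $\pi_J(\ell)$, $J$ and $\pi_J(\ell')$, and all three contain $p$ by T2. In T4, the first line on the path from $J$ to the given line or block contains both points by T2. By T1, two points lie on at most one line.
\end{proof}

A \emph{$\T$-coloring} of a cubic multipole $M$ is a map $\varphi$ from the edges of $M$ to the points of the template $\T$, such that the colors of the three edges at each vertex $v$ form a line. We denote this line by $\ell(v)$. By T1, a $\T$-coloring is a nowhere-zero \emph{flow}: the colors sum to zero at each vertex, and therefore on the dangling edges of $M[X]$ for every $X$.

\begin{lemma}\label{lem:target}
For every bridgeless graph $H$, there is a template $\T$ and a flow $\psi$ on $H$ whose values are points of $\T$. If $G$ is cubic and $f\colon E(G)\to E(H)$ is cycle-continuous, then $\psi\circ f$ is a $\T$-coloring of $G$.
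\end{lemma}

\begin{proof}
Discard isolated vertices and expand every vertex of degree $k$ into a circuit of length $k$. This gives a bridgeless cubic graph, and any flow on it restricts to a flow on $H$. So we may assume that $H$ is cubic, and we use induction on its order.

If $H$ is $3$-edge-colorable, take a single line. If $H$ is a weak snark, take $H$ itself. If $H$ is disconnected, glue templates for its components arbitrarily. Otherwise $H$ has a $2$-edge-cut or a nontrivial $3$-edge-cut. Complete each side to a smaller bridgeless cubic graph, by a new edge in the first case and by a new vertex in the second, and color both graphs by templates. In the first case, glue along lines containing the colors of the two new edges, so that these colors are identified. In the second case, glue along the lines of the two new vertices, so that the colors of corresponding edges are identified.

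For the last statement, let $\lambda$ be a linear functional. The support of $\lambda\circ\psi$ is a cycle of $H$, so the support of $\lambda\circ\psi\circ f$ is a cycle of $G$. Hence $\psi\circ f$ is a flow, and it is a $\T$-coloring by T1.
\end{proof}

Given a $\T$-coloring of a multipole $M$ and a block $J$, put
\[
X_J=\{\pi_J(\ell(v)) : v\in V(M)\}\subseteq V(J).
\]
The next lemma says that $M$ is easy to color if all these sets are small.

\begin{lemma}\label{lem:pasting}
Let $\varphi$ be a $\T$-coloring of a cubic multipole $M$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $J[X_J]$ has a $P$-coloring for every block $J$, then $M$ has a $P$-coloring.
\item If $|X_J|\le7$ for every block $J$, and $\varphi(e)\ne\varphi(e')$, then $M$ has a $3$-edge-coloring in which $e$ and $e'$ have different colors.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Ss$ be the smallest subtree containing all the lines $\ell(v)$. The neighbors in $\Ss$ of a block $J$ of $\Ss$ are exactly the elements of $X_J$. We color the points on the lines of $\Ss$, and then compose with $\varphi$. In (a), every line must receive the three edges at a vertex of $P$. In (b), every line must receive three different colors, and the points $\alpha=\varphi(e)$ and $\beta=\varphi(e')$ must receive different colors.

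We use induction on the number of blocks in $\Ss$, with $\alpha$ and $\beta$ allowed to be any two distinct points on its lines. If there is no block, then $\Ss$ is a single line. Otherwise, root $\Ss$ at a line, let $J$ be a block farthest from the root, and let $z$ be its parent. Obtain $\Ss'$ by deleting $J$ and its children. By T2, the only edges of $J[X_J]$ on lines of $\Ss'$ are the three points of $z$.

Any colorings of $\Ss'$ and $J[X_J]$ can be made to agree on $z$. In (b) we permute the three colors. In (a) we apply an automorphism of $P$, using that these act transitively on the ordered triples of edges at a vertex. This proves (a).

In (b), if $\alpha$ and $\beta$ both lie on lines of $\Ss'$, we use the induction hypothesis. If both are edges of $J[X_J]$, we use Lemma~\ref{lem:small}. In the remaining case, we may assume that $\beta$ lies on a line of $\Ss'$ and that $\alpha$ is an edge of $J[X_J]$ not in $z$. Color $\Ss'$, and let $\beta'$ be the point of $z$ with the same color as $\beta$. By Lemma~\ref{lem:small}, we can color $J[X_J]$ so that $\alpha$ and $\beta'$ differ. After matching the two colorings on $z$, the points $\alpha$ and $\beta$ differ.
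\end{proof}

\section{Three relevant multipoles}\label{sec:multipoles}

From now on, $\T$ is a fixed template. A \emph{cell} is a cubic $4$-pole whose dangling edges are divided into an ordered \emph{left pair} and an ordered \emph{right pair}. In a $\T$-coloring of a cell, the colors of the left pair and of the right pair have the same sum, which we denote by $\sigma$. The coloring has
\begin{itemize}
\item \emph{type $0$} if $\sigma=0$;
\item \emph{type $1$} if $\sigma$ is a point of $\T$;
\item \emph{type $2$} otherwise.
\end{itemize}
In type $1$, each of the two pairs forms a line together with $\sigma$. We call these the \emph{left line} and the \emph{right line}. In type $2$, the colors of each pair are distinct points which lie on no common line.

\subsection{The 4-pole \textit{W}}

The cell $W$ consists of a circuit $w_1w_2\cdots w_8$, the chords $w_2w_6$ and $w_4w_8$, and dangling edges $i_1,i_2,o_1,o_2$ at $w_1,w_3,w_5,w_7$, respectively. Its left pair is $(i_1,o_1)$ and its right pair is $(i_2,o_2)$. Attaching the two pairs to two new adjacent vertices gives $P$. Consequently, $i_1$ and $o_1$ have the same color in every $3$-edge-coloring of $W$. Otherwise, by parity, both pairs would receive the same two colors, and the coloring would extend to $P$.

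A \emph{copy of $W$} in a weak snark $J$ is a set $X$ of eight vertices spanning a subgraph isomorphic to $W$ without its dangling edges. As $d(X)\ge4$, this subgraph is induced and exactly four edges leave $X$. We call them the \emph{ports} of $X$. Their ends in $X$ are distinct and pairwise nonadjacent. Two ports are \emph{partners} if their ends in $X$ have no common neighbor in $X$. Thus each port has exactly one partner, and the partners correspond to $\{i_1,o_1\}$ and $\{i_2,o_2\}$.

\begin{lemma}\label{lem:copies}
Let $X$ be a copy of $W$ in a weak snark $J$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $J\cong P$, then the two vertices outside $X$ are adjacent, and each is incident with a pair of partners.
\item If $J\not\cong P$, then no two ports of $X$ are adjacent, and $X$ is disjoint from every other copy of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $d(X)=4$ and $P$ has girth $5$.

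In (b), $J$ has at least $18$ vertices by F1. Two adjacent ports would give a set of nine vertices with at most three edges leaving it, which is impossible. Since $P$ is cyclically $5$-edge-connected, every proper subset $Y$ of $V(W)$ with $|Y|\ge3$ has $d(Y)\ge5$. Suppose that another copy $X'$ meets $X$. If $|X\cap X'|\ge3$, then
\[
d(X\cup X')\le d(X)+d(X')-d(X\cap X')\le3,
\]
which is impossible because $|X\cup X'|\le13$. If $|X\cap X'|\le2$, then
\[
10\le d(X\setminus X')+d(X'\setminus X)\le d(X)+d(X')=8,
\]
again a contradiction.
\end{proof}

\begin{lemma}\label{lem:W}
Let $\varphi$ be a $\T$-coloring of $W$ with $\sigma\ne0$. Then $v\mapsto\ell(v)$ is an isomorphism from $W$ onto a copy of $W$ in some block $J$, and the dangling edges are colored by the corresponding ports. If $J\cong P$, then $\varphi$ has type $1$, and its left and right lines are the two vertices of $J$ outside the copy. If $J\not\cong P$, then $\varphi$ has type $2$.
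\end{lemma}

\begin{proof}
We have $\varphi(i_1)\ne\varphi(o_1)$, but no $3$-edge-coloring of $W$ distinguishes $i_1$ from $o_1$. By Lemma~\ref{lem:pasting}(b), some block $J$ has $|X_J|=8$. So $v\mapsto\pi_J(\ell(v))$ is injective. By T3, every non-dangling edge of $W$ is colored by the edge of $J$ which joins the images of its ends. Each vertex $v$ of $W$ has at least two such edges, so $\ell(v)$ is a vertex of $J$ by T4. This proves the first statement. The others follow from Lemma~\ref{lem:copies}, since by T4 two edges of $J$ lie on a line only if they are adjacent in $J$.
\end{proof}

\subsection{The 4-pole \textit{R}}

Let $G_0$ be a smallest bridgeless cubic graph with no $P$-coloring, and let $n_0$ be its order. By F1 and F2, it is a weak snark and $n_0\ge18$. Fix an edge $uv$ of $G_0$. The cell $R$ is obtained by deleting $u$ and $v$. The two remaining edges at $u$ form its left pair, and the two remaining edges at $v$ form its right pair.

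\begin{lemma}\label{lem:R}
In a $\T$-coloring of $R$ of type $1$, the left and right lines are distinct vertices of a block which is not isomorphic to $P$.
\end{lemma}

\begin{proof}
Give $uv$ the color $\sigma$. We obtain a $\T$-coloring of $G_0$ in which $\ell(u)$ and $\ell(v)$ are the left and right lines. By Lemma~\ref{lem:pasting}(a), there is a block $J$ such that $J[X_J]$ has no $P$-coloring. In particular, $J\not\cong P$. Moreover, $|X_J|\ge n_0-1$. This follows from the minimality of $G_0$, directly if $X_J=V(J)$ and through Lemma~\ref{lem:closure} otherwise.

Consider the map $w\mapsto\pi_J(\ell(w))$ from $V(G_0)$ onto $X_J$. If it is not injective, then two vertices $a,b$ have the same image $z$, and all other vertices have distinct images different from $z$. At least four edges of $G_0$ leave $\{a,b\}$. By T3, each of them is colored by one of the three edges of $J$ at $z$, so two of them have the same color $p$. Their ends outside $\{a,b\}$ are both mapped to the other end of $p$, and hence coincide. This gives two edges of the same color at one vertex, a contradiction.

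So the map is injective. By T3, all colors are edges of $J$, and by T4 every $\ell(w)$ is a vertex of $J$. In particular, $\ell(u)$ and $\ell(v)$ are distinct vertices of $J$.
\end{proof}

\subsection{The 4-pole \textit{L}}

To obtain the cell $L$, add two adjacent vertices $x$ and $y$ to $W$. Attach $o_1$ to $x$ and $o_2$ to $y$, and add dangling edges $a$ at $x$ and $b$ at $y$. The left pair of $L$ is $(i_1,a)$ and its right pair is $(b,i_2)$. The order within these pairs will be important.

\begin{lemma}\label{lem:L}
Let $\varphi$ be a $\T$-coloring of $L$ of type $2$. Then $W$ is mapped, as in Lemma~\ref{lem:W}, onto a copy $X$ in a block $J\not\cong P$. The lines $\ell(x)$ and $\ell(y)$ are the ends outside $X$ of the ports $\varphi(o_1)$ and $\varphi(o_2)$, respectively. They are adjacent vertices of $J$, and neither belongs to any copy of $W$ in $J$.
\end{lemma}

\begin{proof}
Put $m=\varphi(xy)$ and $\tau=\varphi(i_1)+\varphi(o_1)$. Then
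\[
\sigma=\varphi(i_1)+\varphi(a)=\tau+m.
\]
Since $\sigma$ is not a point, $\tau\ne0$. By Lemma~\ref{lem:W}, $W$ is mapped onto a copy $X$ in some block $J$.

By T2, $\pi_J(\ell(x))$ is an end of $\varphi(o_1)$ and $\pi_J(\ell(y))$ is an end of $\varphi(o_2)$. These ports are not partners, so they have no common end by Lemma~\ref{lem:copies}. Hence T3 shows that $m$ is the edge of $J$ joining $\pi_J(\ell(x))$ and $\pi_J(\ell(y))$. By T4, $\ell(x)$ and $\ell(y)$ are vertices of $J$.

They are not both in $X$, because the ends of the ports in $X$ are nonadjacent. If exactly one were in $X$, then $m$ would be the port at that vertex, so it would equal $\varphi(o_1)$ or $\varphi(o_2)$. This is impossible, as $xy$ is adjacent to both $o_1$ and $o_2$. Thus both lie outside $X$. If $J\cong P$, then Lemma~\ref{lem:copies}(a) gives $m=\tau$ and $\sigma=0$. Therefore $J\not\cong P$.

Finally, suppose that $\ell(x)$ lies in a copy $X'$. This copy is disjoint from $X$ by Lemma~\ref{lem:copies}(b), so $\varphi(o_1)$ is the port of $X'$ at $\ell(x)$. Then $m$ lies inside $X'$, so $\ell(y)\in X'$, and $\varphi(o_2)$ is the port of $X'$ at $\ell(y)$. Now two adjacent vertices of $X'$ both have ports, a contradiction. The argument for $\ell(y)$ is the same.
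\end{proof}

\section{A counterexample for every target}\label{sec:construction}

For cells $M$ and $M'$, let $MM'$ be the cell obtained by joining the right pair of $M$ to the left pair of $M'$, first edge to first edge and second edge to second edge. We use powers for repeated products. In a $\T$-coloring of a product, all factors have the same value of $\sigma$, and hence the same type.

Fix an integer $N$ which exceeds both the number of blocks of $\T$ and the square of its number of points.

\begin{lemma}\label{lem:type1}
The cell $(WR)^N$ has no $\T$-coloring of type $1$.
\end{lemma}

\begin{proof}
Suppose that it has one. The right line of each factor is the left line of the next. So there are lines $\ell_0,\dots,\ell_{2N}$ such that the $k$th factor has left line $\ell_{k-1}$ and right line $\ell_k$. By Lemmas~\ref{lem:W} and~\ref{lem:R}, these two lines are distinct vertices of a block $J_k$, and $J_k\cong P$ if and only if $k$ is odd. In particular, $J_k\ne J_{k+1}$. Hence
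\[
\ell_0,\ J_1,\ \ell_1,\ J_2,\ \dots,\ J_{2N},\ \ell_{2N}
\]
is a walk in the tree of $\T$ which never turns back. Such a walk is a path. So $\T$ has at least $2N$ blocks, contrary to the choice of $N$.
\end{proof}

\begin{lemma}\label{lem:type2}
The cell $L^NW$ has no $\T$-coloring of type $2$.
\end{lemma}

\begin{proof}
Suppose that it has one. By Lemmas~\ref{lem:W} and~\ref{lem:L}, each of the $N+1$ factors is mapped into a block not isomorphic to $P$. The blocks of consecutive factors share two points which lie on no common line. By T4, all these blocks are the same block $J$. Let $X_k$ be the copy of $W$ in $J$ used by the $k$th factor. For $k\le N$, let $x_k$ and $y_k$ be the images of the vertices $x$ and $y$ of that factor, and let $(b_k,c_k)$ be the colors of its right pair.

We claim that $(b_k,c_k)$ determines whether the next factor is $W$ or $L$, and that in the second case it also determines $(b_{k+1},c_{k+1})$.

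The edge $b_k$ of $J$ is the color of $i_1$ in the next factor, so it is a port of $X_{k+1}$. Its end $y_k$ lies in no copy of $W$ by Lemma~\ref{lem:L}, and distinct copies are disjoint. Hence $X_{k+1}$ is the only copy having $b_k$ as a port. Therefore $b_k$ determines $X_{k+1}$, and also the partner $p$ of $b_k$, which is the color of $o_1$ in the next factor.

If the next factor is $W$, then $c_k=p$. If it is $L$, then $c_k$ is the color of its edge $a$, which is adjacent to $o_1$, so $c_k\ne p$. In the second case we recover the remaining data as follows.
\begin{itemize}
\item The vertex $x_{k+1}$ is the end of $p$ outside $X_{k+1}$.
\item The vertex $y_{k+1}$ is joined to $x_{k+1}$ by the edge at $x_{k+1}$ other than $p$ and $c_k$.
\item By Lemma~\ref{lem:copies}(b), exactly one port $q$ of $X_{k+1}$ is incident with $y_{k+1}$. It is the color of $o_2$, so $c_{k+1}$ is the partner of $q$.
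\item The edge $b_{k+1}$ is the remaining edge at $y_{k+1}$.
\end{itemize}
This proves the claim.

By the choice of $N$, there are $j<k\le N$ with $(b_j,c_j)=(b_k,c_k)$. Applying the claim repeatedly gives $(b_r,c_r)=(b_N,c_N)$ for $r=N-(k-j)$. But the $r$th factor is followed by $L$ and the $N$th factor is followed by $W$. This contradicts the claim.
\end{proof}

We now define
\[
T=(WR)^N L^N W.
\]
By Lemmas~\ref{lem:type1} and~\ref{lem:type2}, \emph{every $\T$-coloring of $T$ has $\sigma=0$}.

It remains to place $T$ in a cyclically $4$-edge-connected graph which needs a nonzero flow through it. Given cells $T_1$ and $T_2$, define a cubic graph $G(T_1,T_2)$ as follows. Take a tree consisting of two paths $s_1ss_2$ and $t_1tt_2$ and the edge $st$. For $j=1,2$, attach the $j$th left edges of both cells to $s_j$, and the $j$th right edges of both cells to $t_j$.

Call a cell \emph{solid} if it has no loops, its dangling edges are incident with four distinct vertices, and $d(X)\ge4$ for every set $X$ of at least two vertices.

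\begin{lemma}\label{lem:connectivity}
The cells $W$, $R$ and $L$ are solid, and a product of solid cells is solid. If $T_1$ and $T_2$ are solid, then $G(T_1,T_2)$ is cyclically $4$-edge-connected.
\end{lemma}

\begin{proof}
Deleting two adjacent vertices from a weak snark gives a solid cell, so $W$ and $R$ are solid.

Suppose that two loopless multipoles, each with $d(X)\ge4$ for all $|X|\ge2$, are joined by two edges with four distinct ends. Let $X=X_1\cup X_2$ meet both of them, and let $j\le2$ be the number of edges between $X_1$ and $X_2$. Then $d(X)=d(X_1)+d(X_2)-2j$. If $j\le1$, this is at least $3+3-2$. If $j=2$, then both parts have at least two vertices, and it is at least $4+4-4$. This shows that products of solid cells are solid. Applied to $W$ and the multipole on $\{x,y\}$, it also shows that $L$ is solid.

Now suppose that $G(T_1,T_2)$ has a set $X$ with $d(X)\le3$ such that both $X$ and its complement have at least two vertices. If $X$ splits $V(T_i)$ into two nonempty parts with $c$ edges between them, then one part has at least two vertices. So $2c+4\ge3+4$, that is, $c\ge2$. Hence $X$ splits at most one of the two cells. By symmetry and complementation, we may assume that $X\cap V(T_2)=\emptyset$.

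Let $X_1=X\cap V(T_1)$ and $X_0=X\setminus X_1$. The set $X_0$ is nonempty because $T_1$ is solid. The set $X_1$ is nonempty because a set inducing a forest has $d(X)\ge|X|+2$. With $j$ edges between $X_0$ and $X_1$, we have $d(X)=d(X_0)+d(X_1)-2j$. This is at least $4$ if $j\le1$. If $j\ge2$, then $d(X_1)\ge4$. Moreover, $X_0$ contains at least $j$ of the vertices $s_1,s_2,t_1,t_2$, each of which has two edges to the cells, so $d(X_0)\ge2j$. Again $d(X)\ge4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be the disjoint union of the members of $\mathcal H$. A cycle-continuous map to a member is also a cycle-continuous map to $H$. Let $\T$ be the template given by Lemma~\ref{lem:target}, construct $T$ as above, and let $G=G(T,T)$. By Lemma~\ref{lem:connectivity}, $G$ is cyclically $4$-edge-connected.

If $G$ has a cycle-continuous map to $H$, then it has a $\T$-coloring $\varphi$. The edges leaving $\{s,s_1,s_2\}$ are $st$ and the left pairs of the two copies of $T$. Their colors sum to zero. Each left pair sums to zero by itself, and therefore $\varphi(st)=0$. This is impossible, since points are nonzero.
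\end{proof}

\section{Further results and open problems}\label{sec:further}

\subsection{Infinitely many irreducible weak snarks}

The graph $G$ in the proof of Theorem~\ref{thm:main} is a weak snark, because a $3$-edge-coloring is a $\T$-coloring which uses only one line. This gives an analogue, for weak snarks, of the theorem of~\cite{MMSW}.

\begin{corollary}
There are infinitely many weak snarks which are not colored by any weak snark of smaller order.
\end{corollary}

\begin{proof}
Let $\mathcal H$ be the set of these graphs. Since colorings can be composed, induction on the order shows that every weak snark is colored by a member of $\mathcal H$. By Theorem~\ref{thm:main}, $\mathcal H$ is infinite.
\end{proof}

\subsection{Approximate colorings}

We say that a map $f\colon E(G)\to E(H)$ \emph{fails} at a vertex $v$ if the preimage of some cycle of $H$ has odd degree at $v$.

\begin{corollary}\label{cor:linear}
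For every bridgeless graph $H$, there are $\varepsilon>0$ and infinitely many cyclically $4$-edge-connected cubic graphs $G$ such that every map $E(G)\to E(H)$ fails at $\varepsilon|V(G)|$ or more vertices.
\end{corollary}

\begin{proof}
Take $\T$ and $\psi$ from Lemma~\ref{lem:target}. Let $U$ be the $5$-pole of $G(T,T)$ formed by the two copies of $T$ and the vertices $s,s_1,s_2$. The proof of Theorem~\ref{thm:main} shows that $U$ has no $\T$-coloring.

Deleting $t$ and $t_1$ from $G(T,T)$ gives a solid cell $D$ which contains $U$. For $k\ge1$, the graph $G(D^k,D)$ is cyclically $4$-edge-connected by Lemma~\ref{lem:connectivity}. It has $(k+1)|V(D)|+6$ vertices and contains $k+1$ disjoint copies of $U$. If $f$ fails at no vertex of some copy, then $\psi\circ f$ is a $\T$-coloring of that copy, which is impossible. So we can take $\varepsilon=1/(|V(D)|+6)$.
\end{proof}

For $H=P$, this complements the study of sublinear approximations to Conjecture~\ref{PCC} in~\cite{MMM}: no sublinear bound on the number of failures holds, even for cyclically $4$-edge-connected graphs.

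\subsection{Larger girth and connectivity}

Our graphs contain many cyclic $4$-edge-cuts, and they inherit any $4$-circuits of the cell $R$. A smallest counterexample to the Berge--Fulkerson Conjecture would be cyclically $5$-edge-connected~\cite{MM}, which makes the following problem natural. Its second part extends to all targets a problem posed for $P$ in~\cite{GJMMMU}.

\begin{problem}
Does Theorem~\ref{thm:main} remain true if the graph is required to have girth at least $5$? Does it remain true if the graph is required to be cyclically $5$-edge-connected?
\end{problem}

\subsection{Other kinds of targets}

Finite universal targets do exist if they need not be graphs. By Jaeger's $8$-flow theorem~\cite{J79}, the edges of every bridgeless cubic graph can be colored by the points of the Fano plane so that every vertex receives a line. Graphs with bridges can also be universal for $H$-colorings; see~\cite[Section~5.4]{GJMMMU}. Theorem~\ref{thm:main} does not apply to either kind of target.

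Finally, Lemma~\ref{lem:type2} only needs a bound on the order of the blocks, whereas Lemma~\ref{lem:type1} needs a bound on their number. Our proof therefore leaves open one more way to repair Conjecture~\ref{PCC}, in which finitely many weak snarks may be glued together arbitrarily often.

\begin{problem}
Is there an integer $n$ such that every bridgeless cubic graph has a $\T$-coloring for some template $\T$ whose blocks have at most $n$ vertices?
\end{problem}

By Lemma~\ref{lem:pasting}(a), such an $n$ would have to be at least the order of a smallest counterexample to Conjecture~\ref{PCC}.

\end{document}
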